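# A short proof that countably additive Popper spaces are lexicographic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Countably additive Popper spaces correspond bijectively to countably additive structured lexicographic probability systems. This theorem, due to Spohn, is the leading result in Halpern's comparison of conditional, lexicographic, and nonstandard probability. A short, self-contained proof is given for arbitrary state spaces. It rests on one lemma, proved by one chain of inequalities, and needs neither Rényi's representation theorem nor an ordering of events by order of magnitude. Short proofs are also given that nonstandard and lexicographic probability are equivalent on finite spaces, and that the equivalence fails on infinite ones.

## 1 Introduction

An agent whose beliefs are given by a single probability measure has no rule for updating after an event of probability 0. Three remedies are in common use. A *Popper space* specifies the conditional probabilities directly. A *lexicographic probability system* (LPS) supplies a well-ordered list of measures, and the agent conditions the first one that gives her observation positive probability [Blume, Brandenburger, and Dekel 1991a]. A *nonstandard probability space* (NPS) lets the surprising event have infinitesimal probability.

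When do these remedies agree? Spohn [1986] showed that, under countable additivity, each Popper space comes from exactly one *structured* LPS (SLPS). Halpern [2010] reproves this as his Theorem 3.5, the first of the results announced in his abstract. It is the main theorem treated here.

The hard part is to construct the SLPS. Halpern compares events by order of magnitude, divides them into equivalence classes, finds an essentially largest event in each class, and proves that the classes are well ordered. This takes six lemmas.

I construct the measures one at a time instead. At each stage, I consider the conditioning events that are null for all the measures found so far, and condition on an essentially largest one. The resulting list is well ordered by construction. The only substantial point is that an essentially largest event exists, and this follows from three inequalities (Lemma 3.2).

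Halpern's abstract also announces that LPS's and NPS's are equivalent on finite state spaces but not on infinite ones. These facts are independent of the main theorem, and I give short proofs of them as well.

Section 2 contains the definitions. Section 3 proves the main theorem and discusses earlier work. Section 4 deals with NPS's, and Section 5 concludes. Proofs not given in the text appear in full in the appendix.

## 2 Conditional, lexicographic, and nonstandard probability

The definitions follow Halpern [2010]. Throughout, $\mathcal F$ is an algebra of subsets of a set $W$. Whenever countable additivity is assumed, $\mathcal F$ is a $\sigma$-algebra.

### 2.1 Popper spaces

**Definition 2.1:** A *Popper space* over $(W,\mathcal F)$ consists of a family $\mathcal F'\subseteq\mathcal F\setminus\{\emptyset\}$ of conditioning events and a function $\mu:\mathcal F\times\mathcal F'\to[0,1]$ such that, for all $U,X\in\mathcal F'$ and $V\in\mathcal F$:

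- **CP1.** $\mu(U\mid U)=1$.
- **CP2.** $\mu(\cdot\mid U)$ is finitely additive.
- **CP3.** If $V\subseteq X\subseteq U$, then $\mu(V\mid U)=\mu(V\mid X)\,\mu(X\mid U)$.
- **R1.** If $V\supseteq U$, then $V\in\mathcal F'$.
- **R2.** If $\mu(V\mid U)>0$, then $V\cap U\in\mathcal F'$.

The space is *countably additive* if each $\mu(\cdot\mid U)$ is. ∎

Each $\mu(\cdot\mid U)$ is a probability measure concentrated on $U$, so CP3 can be written as
$$\mu(A\cap X\mid U)=\mu(A\mid X)\,\mu(X\mid U)\qquad(A\in\mathcal F;\ X,U\in\mathcal F';\ X\subseteq U).\tag{1}$$
CP3 also shows that enlarging the conditioning event cannot raise the probability of an event inside it:
$$\mu(V\mid X)\ge\mu(V\mid U)\qquad(V\in\mathcal F;\ X,U\in\mathcal F';\ V\subseteq X\subseteq U).\tag{2}$$

### 2.2 Lexicographic probability systems

**Definition 2.2:** An *LPS* over $(W,\mathcal F)$ is a sequence $\vec\mu=(\mu_\beta:\beta<\alpha)$ of finitely additive probability measures on $\mathcal F$, where $\alpha$ is an ordinal. It is *countably additive* if all its terms are. It is an *SLPS* if there are sets $U_\beta\in\mathcal F$, for $\beta<\alpha$, such that $\mu_\beta(U_\beta)=1$ and $\mu_\gamma(U_\beta)=0$ for all $\gamma<\beta$. ∎

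The notation $\vec\mu(V)>0$ means that some term of $\vec\mu$ gives $V$ positive probability. In Section 3, the empty sequence corresponds to the degenerate Popper space with $\mathcal F'=\emptyset$, and the reader may admit both or exclude both. In Section 4, LPS's are nonempty.

### 2.3 Nonstandard probability spaces

Let $\mathbb R^*$ be an ordered field properly containing $\mathbb R$. An *NPS* over $(W,\mathcal F)$ is a nonnegative, finitely additive function $\nu:\mathcal F\to\mathbb R^*$ with $\nu(W)=1$. An element $b\in\mathbb R^*$ lying between two reals differs infinitesimally from exactly one real, its *standard part* $\mathrm{st}(b)$.

## 3 Relating Popper spaces to SLPS's

Given an SLPS $\vec\mu$, put $\mathcal F'=\{V\in\mathcal F:\vec\mu(V)>0\}$. For $V\in\mathcal F'$, put
$$\mu(A\mid V)=\frac{\mu_\beta(A\cap V)}{\mu_\beta(V)},\qquad\text{where $\beta$ is least such that }\mu_\beta(V)>0.$$
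Write $F_{S\to P}(\vec\mu)=(W,\mathcal F,\mathcal F',\mu)$. The problem is to invert this map.

### 3.1 The finite case

For finite $W$ there is a familiar procedure. Start with $\mu(\cdot\mid W)$ and remove its support. Condition on the states that remain, remove the support of that measure, and continue for as long as the remaining states form a conditioning event.

This works because, among the events that are null for all the measures already chosen, there is a largest one. In an infinite space there need not be, as Lebesgue measure shows. The proof below repairs this one step. It does not rely on the finite case, which it includes.

### 3.2 The infinite case

**Theorem 3.1** [Spohn 1986; Halpern 2010, Theorem 3.5 and Corollary 3.6]**:** *For every set $W$ and $\sigma$-algebra $\mathcal F$ over $W$, the map $F_{S\to P}$ is a bijection from the countably additive SLPS's over $(W,\mathcal F)$ to the countably additive Popper spaces over $(W,\mathcal F)$. For each $\mathcal F'$, it restricts to a bijection between those SLPS's whose events of positive probability are exactly the members of $\mathcal F'$ and those Popper spaces whose family of conditioning events is $\mathcal F'$.*

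The following lemma provides the substitute for a largest event. Countable unions are understood to include finite nonempty ones.

**Lemma 3.2:** *Let $(W,\mathcal F,\mathcal F',\mu)$ be a countably additive Popper space, and let $\mathcal C\subseteq\mathcal F'$ be nonempty and closed under countable unions. Then there is a set $U\in\mathcal C$ such that*
$$\mu(A\cap V\mid U)=\mu(A\mid V)\,\mu(V\mid U)\qquad\text{for all }A\in\mathcal F,\ V\in\mathcal C.\tag{3}$$

**Proof:** Take any $V_1\in\mathcal C$. Given $V_n$, choose $V_{n+1}$ among the supersets of $V_n$ in $\mathcal C$ so that $\mu(V_n\mid V_{n+1})$ is within $1/n$ of its infimum over those supersets. Let $U=\bigcup_nV_n\in\mathcal C$. If $U\subseteq X\in\mathcal C$, then for every $n$,
$$\mu(U\mid X)\ \ge\ \mu(V_n\mid X)\ \ge\ \mu(V_n\mid V_{n+1})-\tfrac1n\ \ge\ \mu(V_n\mid U)-\tfrac1n.\tag{4}$$
The first inequality holds because $V_n\subseteq U$, the second by the choice of $V_{n+1}$, and the third by (2). By countable additivity, the right side tends to $\mu(U\mid U)=1$. So $\mu(U\mid X)=1$, and (1) gives $\mu(\cdot\mid X)=\mu(\cdot\mid U)$.

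Given $V\in\mathcal C$, take $X=U\cup V$. Then (1), applied to $V\subseteq X$, is (3). ∎

**Proof of Theorem 3.1:** The routine checks that $F_{S\to P}$ produces Popper spaces and is injective are in the appendix. Here I prove that it is onto.

Let $(W,\mathcal F,\mathcal F',\mu)$ be a countably additive Popper space. Define countably additive measures $\mu_\beta$ by transfinite recursion. Given $\mu_\gamma$ for all $\gamma<\beta$, let
$$\mathcal C_\beta=\{V\in\mathcal F':\mu_\gamma(V)=0\text{ for all }\gamma<\beta\}.$$
By R1 and countable additivity, $\mathcal C_\beta$ is closed under countable unions. If it is empty, stop. Otherwise, choose $U_\beta\in\mathcal C_\beta$ by Lemma 3.2 and set $\mu_\beta=\mu(\cdot\mid U_\beta)$.

We have $\mu_\beta(U_\beta)=1$ and $\mu_\gamma(U_\beta)=0$ for $\gamma<\beta$. In particular, the $U_\beta$ are distinct members of the set $\mathcal F$, so the recursion stops at some ordinal $\alpha$. The sequence $\vec\mu=(\mu_\beta:\beta<\alpha)$ is a countably additive SLPS.

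If $\mu_\beta(V)>0$ for some $\beta$, then $V\cap U_\beta\in\mathcal F'$ by R2, so $V\in\mathcal F'$ by R1. Conversely, let $V\in\mathcal F'$. Since $\mathcal C_\alpha=\emptyset$, there is a least $\beta<\alpha$ with $\mu_\beta(V)>0$. Then $V\in\mathcal C_\beta$, so (3) gives
$$\mu(A\mid V)=\frac{\mu_\beta(A\cap V)}{\mu_\beta(V)}\qquad\text{for all }A\in\mathcal F.$$
Hence $F_{S\to P}(\vec\mu)=(W,\mathcal F,\mathcal F',\mu)$. ∎

A finite algebra is a $\sigma$-algebra on which countable additivity is automatic. So the finite case, for which Halpern gives a separate proof (his Theorem 3.1), follows at once.

**Corollary 3.3:** *For finite $W$, Theorem 3.1 holds with the words "countably additive" deleted.*

### 3.3 Related work

Rényi [1956] represents conditional probability spaces by linearly ordered families of measures that may be unbounded. Van Fraassen [1976] uses well-ordered families of probability measures whose domains may differ. Theorem 3.1 itself is Spohn's. Armstrong [1989] obtains closely related results when every nonempty event can be conditioned on. In particular, he shows that countable additivity rules out unbounded measures in Rényi's family. A proof of Theorem 3.1 by way of Rényi's theorem must establish that theorem, and then show that the order is a well-order and that the measures can be normalized. None of these steps is needed above.

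My account of Spohn's and Armstrong's papers rests on their abstracts and, in Spohn's case, on Halpern's description. The proof that I have compared with mine line by line is Halpern's. He defines $U\le V$ to mean $\mu(U\mid U\cup V)>0$, and proves in his Lemmas A.1–A.6 that:

1. $\le$ is transitive;
2. it induces an equivalence relation;
3. each class is closed under countable unions;
4. for fixed $V_0$, the infimum of $\mu(V_0\mid V_0\cup V)$ over the class of $V_0$ is positive;
5. each class has an essentially largest member;
6. the classes are well ordered.

Lemma 3.2 is closest to steps 4 and 5, and the quantity it minimizes is taken from there. The difference is that the reference event changes with $n$. With a fixed $V_0$, an infimum of 0 gives no information, which is why Halpern works within one class and must then put the classes in order. In (4), it does not matter whether some of the infima are 0. The minimization can therefore range over all of $\mathcal C$, and the relation $\le$ is never needed.

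The other ingredients have precedents. The recursion is a transfinite form of the finite procedure of Section 3.1, versions of which appear in McGee [1994] and Halpern [2010]; see also Hammond [1994] for the finite theorem. Making nearly optimal enlargements and passing to the limit is the classical method of exhaustion, and also underlies the ordering principle of Brezis and Browder [1976]. The injectivity argument is essentially Halpern's.

## 4 Relating LPS's to NPS's

The expectation of a real random variable $X$ under an LPS $\vec\mu$ is the sequence $(E_{\mu_\beta}(X):\beta<\alpha)$. Its *sign* is that of its first nonzero term, or 0 if there is none. Two objects, each an LPS or an NPS, are *equivalent* ($\approx$) if they order random variables by expectation in the same way. By linearity, this means that they give each $X$ an expectation of the same sign.

### 4.1 The finite case

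Fix a positive infinitesimal $\epsilon$. The map $F_{L\to N}$ takes an equivalence class of LPS's, selects a representative $(\mu_0,\dots,\mu_k)$ of finite length, and returns the class of the NPS
$$(1-\epsilon-\dots-\epsilon^k)\mu_0+\epsilon\mu_1+\dots+\epsilon^k\mu_k.$$

**Theorem 4.1** [Halpern 2010, Theorem 4.5]**:** *For finite $W$, the map $F_{L\to N}$ is a well-defined bijection between the equivalence classes of LPS's and of NPS's over $(W,\mathcal F)$, and every member of $F_{L\to N}([\vec\mu])$ is equivalent to $\vec\mu$.*

**Proof:** The main task is to write an NPS as a mixture of standard measures, each with infinitesimal weight relative to the one before. Halpern first expands the NPS in signed vectors, and then makes them nonnegative by a second induction. One induction suffices: subtract the largest multiple of the standard part that leaves a nonnegative remainder, and observe that the support shrinks. I recall this device from the treatment of sequences of measures by Blume, Brandenburger, and Dekel [1991b, Proposition 2]. The full argument is in the appendix. ∎

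### 4.2 The infinite case

The following is Halpern's Example 4.10. Let $W=\{1,2,\dots\}$ and $\mathcal F=2^W$. Define a probability measure $p$ and a finite signed measure $q$ by the point masses
$$p(j)=2^{-j},\qquad q(2j-1)=2^{1-j},\qquad q(2j)=-2^{1-j}\qquad(j\ge1).$$
Since $q(W)=0$ and $p$ is positive on nonempty sets, $\nu=p+\epsilon q$ is an NPS. It is countably additive in Halpern's sense, that is, in each coefficient separately.

**Proposition 4.2:** *No LPS is equivalent to $\nu$.*

The proof, given in the appendix, replaces Halpern's computations with a fact of linear algebra.

## 5 Discussion

The construction in Section 3 uses countable additivity in two places: to show that $\mathcal C_\beta$ is closed under countable unions, and to pass to the limit in (4). Some such hypothesis is necessary. In an example of Stalnaker's [Halpern 2010, Example 3.3], conditioning on any nonempty finite set of natural numbers gives the uniform distribution on that set. No LPS induces these conditional probabilities, since the first measure to give some singleton positive weight would have to give every singleton that same weight.

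I have not revisited Halpern's other results, such as those on treelike conditioning families, the embedding of infinite LPS's in NPS's, the relationship between Popper spaces and NPS's, and independence. None of them is used here.

## A Appendix: Proofs

**Theorem 3.1** (remaining parts)**:** *$F_{S\to P}$ maps countably additive SLPS's to countably additive Popper spaces, is injective, and restricts to a bijection for each $\mathcal F'$.*

**Proof:** Let $F_{S\to P}(\vec\mu)=(W,\mathcal F,\mathcal F',\mu)$. By its definition, $\mathcal F'$ omits $\emptyset$ and satisfies R1. Fix $U\in\mathcal F'$, and let $\beta$ be least with $\mu_\beta(U)>0$. Then $\mu(\cdot\mid U)$ is the ordinary conditional measure $\mu_\beta(\cdot\mid U)$, which gives CP1, CP2, R2, and countable additivity.

For CP3, let $V\subseteq X\subseteq U$ with $X\in\mathcal F'$. If $\mu_\beta(X)=0$, both sides are 0. Otherwise, $\beta$ is also the least index at which $X$ has positive probability, and CP3 reads
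$$\frac{\mu_\beta(V)}{\mu_\beta(U)}=\frac{\mu_\beta(V)}{\mu_\beta(X)}\cdot\frac{\mu_\beta(X)}{\mu_\beta(U)}.$$

For injectivity, let $\vec\mu$ and $\vec\mu'$ be SLPS's with the same image, and with associated sets $U_\beta$ and $U'_\beta$. Suppose that they have the same terms at all indices below $\beta$, and that one of them, say $\vec\mu$, has a term at $\beta$. Then $U_\beta\in\mathcal F'$, although $U_\beta$ is null for all the earlier terms, so $\vec\mu'$ also has a term at $\beta$. The event $V=U_\beta\cup U'_\beta$ is null for all the earlier terms and has probability 1 under both $\mu_\beta$ and $\mu'_\beta$. Therefore
$$\mu_\beta=\mu(\cdot\mid V)=\mu'_\beta.$$
By transfinite induction, $\vec\mu=\vec\mu'$.

With the surjectivity proved in Section 3.2, this shows that $F_{S\to P}$ is a bijection. The assertion for fixed $\mathcal F'$ follows, because the conditioning events of $F_{S\to P}(\vec\mu)$ are by definition the events $V$ with $\vec\mu(V)>0$. ∎

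**Theorem 4.1:** *For finite $W$, the map $F_{L\to N}$ is a well-defined bijection between the equivalence classes of LPS's and of NPS's over $(W,\mathcal F)$, and every member of $F_{L\to N}([\vec\mu])$ is equivalent to $\vec\mu$.*

**Proof:** Call $\sum_{i=0}^ka_i\mu_i$ a *graded mixture* if the $\mu_i$ are standard probability measures, the $a_i$ are positive with sum 1, and each $a_{i+1}/a_i$ is infinitesimal. There are three steps, of which the first two follow Halpern.

(a) *Every LPS is equivalent to one of finite length.* Delete each term that is a linear combination of earlier terms. A deleted term is never the first to give a random variable nonzero expectation, so no sign changes. The remaining terms are linearly independent in the finite-dimensional space $\mathbb R^{\mathcal F}$, so there are finitely many of them.

(b) *A graded mixture $\nu=\sum_i a_i\mu_i$ is equivalent to $(\mu_0,\dots,\mu_k)$.* If $E_{\mu_i}(X)=0$ for all $i$, then $E_\nu(X)=0$. Otherwise, let $j$ be least with $E_{\mu_j}(X)\ne0$. Then $E_\nu(X)/a_j$ differs infinitesimally from the nonzero real $E_{\mu_j}(X)$, so it has the same sign.

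(c) *Every NPS $\nu$ is a graded mixture.* Use strong induction on the number of atoms $B$ of $\mathcal F$ with $\nu(B)>0$. Let $\mu_0=\mathrm{st}\circ\nu$, which is a standard probability measure, and let
$$c=\min\{\nu(B)/\mu_0(B): B\text{ is an atom with }\mu_0(B)>0\}.$$
Each of these ratios has standard part 1, so $\mathrm{st}(c)=1$. The remainder $\rho=\nu-c\mu_0$ is nonnegative and has total mass $1-c$. It vanishes wherever $\nu$ does, and also on an atom attaining the minimum, where $\nu$ is positive.

If $c=1$, then $\nu=\mu_0$. Otherwise, $\rho/(1-c)$ is an NPS with fewer atoms of positive probability, so it is a graded mixture $\sum_{i=1}^ka_i\mu_i$. Then
$$\nu=c\mu_0+\sum_{i=1}^k(1-c)a_i\mu_i,$$
and this mixture is graded because $(1-c)a_1/c$ is infinitesimal.

By (a) and (b), $F_{L\to N}$ sends $[\vec\mu]$ to the class of NPS's equivalent to $\vec\mu$, whichever finite representative is selected. So it is well defined and injective. By (b) and (c), it is onto. ∎

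**Proposition 4.2:** *No LPS is equivalent to $\nu=p+\epsilon q$.*

**Proof:** Suppose that $\vec\mu\approx\nu$. Regard $E_p$, $E_q$, and each $E_{\mu_\beta}$ as linear functionals on the random variables of finite range. If $E_p(X)=E_q(X)=0$, then $E_\nu(X)=0$, so $E_{\mu_\beta}(X)=0$. Thus $E_{\mu_\beta}$ factors linearly through $X\mapsto(E_p(X),E_q(X))$, which means that $\mu_\beta=sp+tq$ for some reals $s$ and $t$.

Evaluating at $W$ gives $s=1$. The ratios
$$q(2j-1)/p(2j-1)=2^j,\qquad q(2j)/p(2j)=-2^{j+1}$$
are unbounded above and below, respectively, so $\mu_\beta\ge0$ forces $t=0$. Hence every $\mu_\beta$ equals $p$.

Let $X$ be the indicator of $\{1\}$ minus the constant $1/2$. Then $X$ has expectation 0 under every $\mu_\beta$, while $E_\nu(X)=\epsilon>0$. This contradicts $\vec\mu\approx\nu$. ∎
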